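\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\input xy
\xyoption{all}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{ques}[subsection]{Question}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\kk{\Bbbk}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sB{\mathsf{B}}
\newcommand\sH{\mathsf{H}}
\newcommand\sM{\mathsf{M}}
\newcommand\sT{\mathsf{T}}
\newcommand\fm{\mathfrak{m}}
\newcommand\Br{\textup{Br}}
\newcommand\End{\textup{End}}
\newcommand\Ext{\textup{Ext}}
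\newcommand\GL{\textup{GL}}
\newcommand\Hom{\textup{Hom}}
\newcommand\Ind{\textup{Ind}}
\newcommand\Perf{\textup{Perf}}
\newcommand\Pic{\textup{Pic}}
\newcommand\Sq{\textup{Sq}}
\newcommand\rH{\textup{H}}
\newcommand\ot{\otimes}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\e{\epsilon}

\title{Higher signs and the $K$-theory of Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 20C08, 19D99, 55R80}

\begin{document}

\begin{abstract}
We show that Yun's higher signs of all degrees arise from the Hecke category, for every Coxeter group $W$. This answers a question of Yun. The braid group action on the topological $K$-theory of the Hecke category extends to a local system on the space of configurations of type $W$ in dimension three (for real coefficients) or four (for complex coefficients). The signs of degree three and four obstruct any further extension. The remaining signs are produced by a Steenrod square that the Hecke category defines on the cohomology of $W$.
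\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. Yun \cite{Y} attached to $W$ a sequence of cocycles $\e_{n}$, the {\em higher signs}. The first is the sign character, and $\e_{n}$ counts (modulo $2$ if $n$ is odd) the walls that a sequence of $n+1$ chambers crosses at every step. For Weyl groups, Yun identified $\e_{3}$ with a sign in the convolution of monodromic sheaves. He asked whether the $\e_{n}$ with $n\ge4$ also occur in geometric representation theory, for instance in Hecke categories \cite[Question 1.2]{Y}. We show that they do, for every Coxeter group and with no monodromy. They measure the failure of the isomorphism between $\ZZ[W]$ and the Grothendieck ring of the Hecke category to lift to $K$-theory.

Let $\kk$ be $\RR$ or $\CC$, and put $m=\dim_{\RR}\kk$. Let $\sH$ be the Hecke category over $\kk$, by which we mean bounded complexes of Soergel bimodules with the internal grading forgotten. Its connective topological $K$-theory $A$ is an associative ring spectrum (see \S\ref{ss:K}), and $\pi_{*}A$ is the group ring of $W$ over $\pi_{*}ko$ or $\pi_{*}ku$. Let $b$ be a generator of $\pi_{1}ko=\FF_{2}$ or of $\pi_{2}ku=\ZZ$. Let $\cG\subset\GL_{1}(A)$ be the union of the components indexed by $W$. Then $\pi_{1}B\cG=W$, and the next nonzero homotopy group is $\pi_{m+1}B\cG=\pi_{m}A$.

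Let $V$ be the reflection representation and $U\subset V$ the interior of the Tits cone. The configuration spaces of $W$ are
\begin{equation*}
M_{n}=(U\times V^{n-1})-\bigcup_{H}H^{n},\qquad N_{n}=M_{n}/W,
\end{equation*}
where $H$ runs over the walls. For a symmetric group, $N_{n}$ has the homotopy type of the space of unordered configurations in $\RR^{n}$. In general $\pi_{1}N_{2}$ is the braid group $\Br$ of $W$, and the union of $N_{2}\subset N_{3}\subset\cdots$ is a model of $BW$. Rouquier complexes give an action of $\Br$ on $\sH$, hence a map $N_{2}\to B\cG$. Our main theorem determines exactly how far this map extends.

\begin{theorem}\label{th:main} Write $s_{H}$ for the reflection in a wall $H$.
\begin{enumerate}
\item The map $N_{2}\to B\cG$ extends to a map $\rho:N_{m+2}\to B\cG$. It sends the sphere linking $H^{m+2}$ to $\pm b(1-s_{H})\in\pi_{m}A$.
\item The first Postnikov invariant of $B\cG$, which lies in $\rH^{m+2}(W,\pi_{m}A)$, is the class of the homogeneous cocycle
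\begin{equation*}
\kappa(g_{0},\cdots,g_{m+2})=\sum_{H}b(1-s_{H}).
\end{equation*}
The sum is over the walls that separate the chambers of $g_{i}$ and $g_{i+1}$ for every $i$. Its coefficient at $1\in W$ is $\e_{3}$ if $\kk=\RR$ and $\e_{4}$ if $\kk=\CC$. The class is nonzero, and $N_{2}\to B\cG$ does not extend to $N_{m+3}$.
\end{enumerate}
\end{theorem}

Thus, for every module category over $\sH$, the braid group action on its topological $K$-theory extends to a local system on $N_{3}$ or $N_{4}$. Note that the elements $1-s_{H}$ are also the residues of the Knizhnik--Zamolodchikov connection on $N_{2}$, whose monodromy gives the Hecke algebra of a finite $W$.

To reach all degrees, take $\kk=\RR$. The ring spectrum $A$ is augmented, and its bar construction $ko\ot_{A}ko$ defines an operation $\Sq^{2}_{\sH}$ of degree two on $\rH^{*}(W,\FF_{2})$ (see \S\ref{ss:Sq}). The same construction for the group ring $ko[W]$ gives the usual Steenrod square $\Sq^{2}$.

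\begin{theorem}\label{th:Sq} Put $D=\Sq^{2}_{\sH}-\Sq^{2}$. For all $n\ge1$ we have $D[\e_{n}]=n[\e_{n+2}]$ in $\rH^{n+2}(W,\FF_{2})$. Consequently, for all $j\ge0$,
\begin{equation*}
[\e_{2j+1}]=D^{j}[\e_{1}]\in\rH^{2j+1}(W,\FF_{2}),\qquad [\e_{2j+2}]=\beta D^{j}[\e_{1}]\in\rH^{2j+2}(W,\ZZ),
\end{equation*}
where $\beta$ is the Bockstein homomorphism.
\end{theorem}

The difference between $A$ and the group ring survives inverting $b$, and it is not confined to the prime $2$.

\begin{theorem}\label{th:p} Let $W$ be finite, $\kk=\CC$, and $p$ a prime. The $p$-completion of $A[b^{-1}]$ is equivalent to $KU_{p}[W]$ as a $KU_{p}$-algebra if and only if $p$ does not divide $\#W$.
\end{theorem}

In \S\ref{s:conf} we show that Yun's universal $n$-cocycle is the first Postnikov invariant of $N_{n}$ for every $n\ge3$. After preparations in \S\ref{s:hecke}, we prove the two parts of Theorem \ref{th:main} in \S\ref{s:post} and \S\ref{s:ext}, independently of each other. The other two theorems are proved in \S\ref{s:Sq} and \S\ref{s:p}.

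Apart from \cite{Y}, the closest earlier work is \cite{GHW}, which studies the $A_{\infty}$-structure on the Hochschild homology of the category of Soergel bimodules. The action of $\Br$ is due to Rouquier \cite{R}, and a coherent braiding in type $A$ is constructed in \cite{LMRSW}. Atiyah and Bielawski \cite{AB} suggested, on different grounds, a link between $M_{3}$ and Hecke algebras.

For $n\ge5$ we obtain $\e_{n}$ from a cohomology operation, and not as a Postnikov invariant of $A$. A more uniform statement would follow from a positive answer to the next question.
\begin{ques}
Is $A$ obtained by base change from an augmented algebra over the sphere spectrum, whose Steenrod squares satisfy $\Sq^{n-1}_{\sH}[\e_{1}]=[\e_{n}]$ modulo $2$ for all $n$?
\end{ques}

\subsection{Notation}\label{ss:not} We take for $V$ the reflection faithful real representation of \cite[\S2]{S}. It has linearly independent simple roots $\alpha_{s}\in V^{*}$. Let $\Phi$ be the set of roots and $\cH$ the set of walls; each wall is the kernel of exactly two roots $\pm\alpha_{H}$. Let $C_{0}$ be the chamber where all $\alpha_{s}$ are positive. The cone $U$ is convex and the walls are locally finite in it. The action of $W$ on $M_{n}$ is free and proper, and $\pi_{1}N_{2}=\Br$ by \cite{vdL}. The standard generators of $\Br$ are written $\sigma_{s}$.

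For a $W$-module $\Lambda$, we let $W$ act on $\Lambda[W]=\Lambda\ot\ZZ[W]$ diagonally, by conjugation on the second factor. Cochains are homogeneous unless stated otherwise. Stable categories are small, idempotent complete, $\kk$-linear $\infty$-categories. For any ring spectrum $A'$ with $\pi_{0}A'=\ZZ[W]$, we write $\cG(A')\subset\GL_{1}(A')$ for the union of the components indexed by $W$.

\section{Higher signs and configuration spaces}\label{s:conf}

\subsection{The cocycles}\label{ss:coc} Call $(g_{0},\cdots,g_{n})\in W^{n+1}$ {\em $\alpha$-alternating} if $(-1)^{i}\alpha$ is positive on $g_{i}C_{0}$ for all $i$. Call it {\em $H$-alternating} if it is alternating for one of the two roots $\pm\alpha_{H}$. Let $a^{n}_{H}$ be the characteristic function of the $H$-alternating sequences. For $n\ge1$ the higher sign is $\e_{n}=\sum_{H}a^{n}_{H}$, read modulo $2$ if $n$ is odd. Put
\begin{equation*}
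\wt z_{n}(g_{0},\cdots,g_{n})=\sum_{\alpha}[\alpha],\qquad z_{n}(g_{0},\cdots,g_{n})=\sum_{\alpha}\big([\alpha]+(-1)^{n}[-\alpha]\big),
\end{equation*}
summing over the roots for which the sequence is $\alpha$-alternating. Let $L_{n}\subset\ZZ[\Phi]$ be the span of the elements $[\alpha]+(-1)^{n}[-\alpha]$. Up to a sign depending on $n$, the $L_{n}$-valued cochain $z_{n}$ is the universal cocycle $Z^{W}_{n}$ of \cite{Y}. We use the following facts from that paper.
\begin{enumerate}
\item[(Y1)] For $n\ge2$ we have $\delta\wt z_{n-1}=\pm z_{n}$ \cite[proof of Prop.~2.18]{Y}.
\item[(Y2)] Let $\lambda$ be an inhomogeneous $2$-cocycle that is {\em collapsing}, which means that $\lambda(x,y)=0$ whenever the lengths of $x$ and $y$ add. Then $\lambda$ is determined by the values $\lambda(s,s)$, $s\in S$. The cocycle $z_{2}$ is collapsing \cite[Lemmas 2.8 and 2.11]{Y}.
\item[(Y3)] The class $[\e_{n}]$ is nonzero on each subgroup $\langle s\rangle$. For odd $n$ we have $\beta[\e_{n}]=[\e_{n+1}]$ \cite[\S3]{Y}.
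\end{enumerate}
Applying the map $[\alpha]\mapsto[\alpha]+(-1)^{n}[-\alpha]$ to (Y1) shows that $2[z_{n}]=0$ in $\rH^{n}(W,L_{n})$. Overall signs will therefore not matter.

\subsection{} Let $n\ge3$. The subspaces $H^{n}$ have codimension $n$ in the convex set $U\times V^{n-1}$, and they meet each other in codimension $2n$. By general position, $M_{n}$ is $(n-2)$-connected, and $\pi_{n-1}M_{n}$ is freely generated by the spheres linking the $H^{n}$. A root $\alpha=\pm\alpha_{H}$ orients such a sphere through $(\alpha,\cdots,\alpha):V^{n}\to\RR^{n}$. Sending it to $[\alpha]+(-1)^{n}[-\alpha]$ gives a $W$-equivariant isomorphism $\pi_{n-1}M_{n}\cong L_{n}$.

\begin{prop}\label{p:conf} For $n\ge3$, the first Postnikov invariant of $N_{n}$ is $[z_{n}]\in\rH^{n}(W,L_{n})$.
\end{prop}
\begin{proof} The invariant is the primary obstruction to an equivariant map $EW\to M_{n}$. Use the model of $EW$ whose $r$-simplices are the sequences $(g_{0},\cdots,g_{r})$, with coordinates $0=t_{0}\le t_{1}\le\cdots\le t_{r+1}=1$. Fix $u_{0}\in C_{0}$. To a point of $EW$ attach the step function $u$ that equals $g_{i}u_{0}$ on $(t_{i},t_{i+1})$. Its moments define an equivariant map
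\begin{equation*}
\phi:EW\to U\times V^{n-1},\qquad \phi=\Big(\int_{0}^{1}t^{j}u(t)\,dt\Big)_{0\le j<n}.
\end{equation*}
Suppose $\alpha_{H}\circ u$ changes sign fewer than $n$ times. Then some polynomial of degree less than $n$ has the same sign as $\alpha_{H}\circ u$ almost everywhere, so $\phi\notin H^{n}$. Hence $\phi$ maps the $(n-1)$-skeleton into $M_{n}$, and an $n$-simplex can meet $H^{n}$ only if it is $H$-alternating.

On the boundary of an $\alpha$-alternating $n$-simplex, $\alpha\circ\phi$ takes values in $\RR^{n}-\{0\}$. It continues to do so while the numbers $\alpha(g_{i}u_{0})$ are deformed linearly to $(-1)^{i}$. Its degree is therefore an integer $d_{n}$ depending only on $n$, and the obstruction cocycle is $d_{n}z_{n}$. For $W=\ZZ/2\ZZ$ the obstruction is nonzero by the Borsuk--Ulam theorem. Since $2[z_{n}]=0$, the integer $d_{n}$ is odd and $d_{n}[z_{n}]=[z_{n}]$.
\end{proof}

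For symmetric groups, the relation between wall crossings and configuration spaces is familiar from the Smith filtration of the Barratt--Eccles operad \cite{Be}.

\section{The Hecke category and its $K$-theory}\label{s:hecke}

\subsection{Rouquier complexes}\label{ss:Rou} Let $R$ be the ring of $\kk$-valued polynomials on $V$, and $B_{s}=R\ot_{R^{s}}R$. Consider the $R$-bimodules obtained from $R$ and the $B_{s}$ by tensor products, finite sums and summands, with all bimodule maps between them. The stable category $\sH$ consists of bounded complexes of these up to homotopy. It is monoidal under $\ot_{R}$, and its unit generates a copy of $\Perf(R)$. The complexes
\begin{equation*}
F_{s}=[B_{s}\to R],\qquad F_{s}^{-1}=[R\to B_{s}]
\end{equation*}
have $B_{s}$ in degree zero. Their differentials are multiplication and $1\mapsto\alpha_{s}\ot1+1\ot\alpha_{s}$. They are mutually inverse and satisfy the braid relations \cite{R}.

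Let $R_{w}$ be $R$ with the right action twisted by $w\in W$. Let $\sB$ be the thick subcategory that the $R_{w}$ generate in the derived category of $R$-bimodules. There is a monoidal functor $\sH\to\sB$, and it sends $F_{s}$ to $R_{s}$. In both categories the automorphism space of an invertible object is the discr``````latex
\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\input xy
\xyoption{all}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[subsection]{Question}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\kk{\Bbbk}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
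\newcommand\cO{\mathcal{O}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sB{\mathsf{B}}
\newcommand\sH{\mathsf{H}}
\newcommand\sM{\mathsf{M}}
\newcommand\sT{\mathsf{T}}
\newcommand\fm{\mathfrak{m}}
\newcommand\Br{\textup{Br}}
\newcommand\End{\textup{End}}
\newcommand\Ext{\textup{Ext}}
\newcommand\GL{\textup{GL}}
\newcommand\Hom{\textup{Hom}}
\newcommand\Ind{\textup{Ind}}
\newcommand\Perf{\textup{Perf}}
\newcommand\Pic{\textup{Pic}}
\newcommand\Sq{\textup{Sq}}
\newcommand\rH{\textup{H}}
\newcommand\ot{\otimes}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\e{\epsilon}

\title{Higher signs and the $K$-theory of Hecke categories}
\author{}
\date{}
\subjclass[2020]{20F55, 20C08, 19D99, 55R80}

\begin{document}

\begin{abstract}
We show that Yun's higher signs of all degrees arise from the Hecke category, for every Coxeter group $W$. This answers a question of Yun. The braid group action on the topological $K$-theory of the Hecke category extends to a local system on the space of configurations of type $W$ in dimension three (for real coefficients) or four (for complex coefficients). The signs of degree three and four obstruct any further extension. The remaining signs are produced by a Steenrod square that the Hecke category defines on the cohomology of $W$.
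\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. Yun \cite{Y} attached to $W$ a sequence of cocycles $\e_{n}$, the {\em higher signs}. The first is the sign character, and $\e_{n}$ counts (modulo $2$ if $n$ is odd) the walls that a sequence of $n+1$ chambers crosses at every step. For Weyl groups, Yun identified $\e_{3}$ with a sign in the convolution of monodromic sheaves. He asked whether the $\e_{n}$ with $n\ge4$ also occur in geometric representation theory, for instance in Hecke categories \cite[Question 1.2]{Y}. We show that they do, for every Coxeter group and with no monodromy. They measure the failure of the isomorphism between $\ZZ[W]$ and the Grothendieck ring of the Hecke category to lift to $K$-theory.

Let $\kk$ be $\RR$ or $\CC$, and put $m=\dim_{\RR}\kk$. Let $\sH$ be the Hecke category over $\kk$, by which we mean bounded complexes of Soergel bimodules with the internal grading forgotten. Its connective topological $K$-theory $A$ is an associative ring spectrum (see \S\ref{ss:K}), and $\pi_{*}A$ is the group ring of $W$ over $\pi_{*}ko$ or $\pi_{*}ku$. Let $b$ be a generator of $\pi_{1}ko=\FF_{2}$ or of $\pi_{2}ku=\ZZ$. Let $\cG\subset\GL_{1}(A)$ be the union of the components indexed by $W$. Then $\pi_{1}B\cG=W$, and the next nonzero homotopy group is $\pi_{m+1}B\cG=\pi_{m}A$.

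Let $V$ be the reflection representation and $U\subset V$ the interior of the Tits cone. The configuration spaces of $W$ are
\begin{equation*}
M_{n}=(U\times V^{n-1})-\bigcup_{H}H^{n},\qquad N_{n}=M_{n}/W,
\end{equation*}
where $H$ runs over the walls. For a symmetric group, $N_{n}$ has the homotopy type of the space of unordered configurations in $\RR^{n}$. In general $\pi_{1}N_{2}$ is the braid group $\Br$ of $W$, and the union of $N_{2}\subset N_{3}\subset\cdots$ is a model of $BW$. Rouquier complexes give an action of $\Br$ on $\sH$, hence a map $N_{2}\to B\cG$. Our main theorem determines exactly how far this map extends.

\begin{theorem}\label{th:main} Write $s_{H}$ for the reflection in a wall $H$.
\begin{enumerate}
\item The map $N_{2}\to B\cG$ extends to a map $\rho:N_{m+2}\to B\cG$. It sends the sphere linking $H^{m+2}$ to $\pm b(1-s_{H})\in\pi_{m}A$.
\item The first Postnikov invariant of $B\cG$, which lies in $\rH^{m+2}(W,\pi_{m}A)$, is the class of the homogeneous cocycle
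\begin{equation*}
\kappa(g_{0},\cdots,g_{m+2})=\sum_{H}b(1-s_{H}).
\end{equation*}
The sum is over the walls that separate the chambers of $g_{i}$ and $g_{i+1}$ for every $i$. Its coefficient at $1\in W$ is $\e_{3}$ if $\kk=\RR$ and $\e_{4}$ if $\kk=\CC$. The class is nonzero, and $N_{2}\to B\cG$ does not extend to $N_{m+3}$.
\end{enumerate}
\end{theorem}

Thus, for every module category over $\sH$, the braid group action on its topological $K$-theory extends to a local system on $N_{3}$ or $N_{4}$. Note that the elements $1-s_{H}$ are also the residues of the Knizhnik--Zamolodchikov connection on $N_{2}$, whose monodromy gives the Hecke algebra of a finite $W$.

To reach all degrees, take $\kk=\RR$. The ring spectrum $A$ is augmented, and its bar construction $ko\ot_{A}ko$ defines an operation $\Sq^{2}_{\sH}$ of degree two on $\rH^{*}(W,\FF_{2})$ (see \S\ref{ss:Sq}). The same construction for the group ring $ko[W]$ gives the usual Steenrod square $\Sq^{2}$.

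\begin{theorem}\label{th:Sq} Put $D=\Sq^{2}_{\sH}-\Sq^{2}$. For all $n\ge1$ we have $D[\e_{n}]=n[\e_{n+2}]$ in $\rH^{n+2}(W,\FF_{2})$. Consequently, for all $j\ge0$,
\begin{equation*}
[\e_{2j+1}]=D^{j}[\e_{1}]\in\rH^{2j+1}(W,\FF_{2}),\qquad [\e_{2j+2}]=\beta D^{j}[\e_{1}]\in\rH^{2j+2}(W,\ZZ),
\end{equation*}
where $\beta$ is the Bockstein homomorphism.
\end{theorem}

The difference between $A$ and the group ring survives inverting $b$, and it is not confined to the prime $2$.

\begin{theorem}\label{th:p} Let $W$ be finite, $\kk=\CC$, and $p$ a prime. The $p$-completion of $A[b^{-1}]$ is equivalent to $KU_{p}[W]$ as a $KU_{p}$-algebra if and only if $p$ does not divide $\#W$.
\end{theorem}

In \S\ref{s:conf} we show that Yun's universal $n$-cocycle is the first Postnikov invariant of $N_{n}$ for every $n\ge3$. After preparations in \S\ref{s:hecke}, we prove the two parts of Theorem \ref{th:main} in \S\ref{s:post} and \S\ref{s:ext}, independently of each other. The other two theorems are proved in \S\ref{s:Sq} and \S\ref{s:p}.

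Apart from \cite{Y}, the closest earlier work is \cite{GHW}, which studies the $A_{\infty}$-structure on the Hochschild homology of the category of Soergel bimodules. The action of $\Br$ is due to Rouquier \cite{R}, and a coherent braiding in type $A$ is constructed in \cite{LMRSW}. Atiyah and Bielawski \cite{AB} suggested, on different grounds, a link between $M_{3}$ and Hecke algebras.

For $n\ge5$ we obtain $\e_{n}$ from a cohomology operation, and not as a Postnikov invariant of $A$. We leave open a more uniform statement.
\begin{ques}
Is $A$ obtained by base change from an augmented algebra over the sphere spectrum, whose Steenrod squares satisfy $\Sq^{n-1}_{\sH}[\e_{1}]=[\e_{n}]$ modulo $2$ for all $n$?
\end{ques}

\subsection{Notation}\label{ss:not} We take for $V$ the reflection faithful real representation of \cite[\S2]{S}. It has linearly independent simple roots $\alpha_{s}\in V^{*}$. Let $\Phi$ be the set of roots and $\cH$ the set of walls; each wall is the kernel of exactly two roots $\pm\alpha_{H}$. Let $C_{0}$ be the chamber where all $\alpha_{s}$ are positive. The cone $U$ is convex and the walls are locally finite in it. The action of $W$ on $M_{n}$ is free and proper, and $\pi_{1}N_{2}=\Br$ by \cite{vdL}. The standard generators of $\Br$ are written $\sigma_{s}$.

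For a $W$-module $\Lambda$, we let $W$ act on $\Lambda[W]=\Lambda\ot\ZZ[W]$ diagonally, by conjugation on the second factor. Cochains are homogeneous unless stated otherwise. Stable categories are small, idempotent complete, $\kk$-linear $\infty$-categories. For any ring spectrum $A'$ with $\pi_{0}A'=\ZZ[W]$, we write $\cG(A')\subset\GL_{1}(A')$ for the union of the components indexed by $W$.

\section{Higher signs and configuration spaces}\label{s:conf}

\subsection{The cocycles}\label{ss:coc} Call $(g_{0},\cdots,g_{n})\in W^{n+1}$ {\em $\alpha$-alternating} if $(-1)^{i}\alpha$ is positive on $g_{i}C_{0}$ for all $i$. Call it {\em $H$-alternating} if it is alternating for one of the two roots $\pm\alpha_{H}$. Let $a^{n}_{H}$ be the characteristic function of the $H$-alternating sequences. For $n\ge1$ the higher sign is $\e_{n}=\sum_{H}a^{n}_{H}$, read modulo $2$ if $n$ is odd. Put
\begin{equation*}
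\wt z_{n}(g_{0},\cdots,g_{n})=\sum_{\alpha}[\alpha],\qquad z_{n}(g_{0},\cdots,g_{n})=\sum_{\alpha}\big([\alpha]+(-1)^{n}[-\alpha]\big),
\end{equation*}
summing over the roots for which the sequence is $\alpha$-alternating. Let $L_{n}\subset\ZZ[\Phi]$ be the span of the elements $[\alpha]+(-1)^{n}[-\alpha]$. Up to a sign depending on $n$, the $L_{n}$-valued cochain $z_{n}$ is the universal cocycle $Z^{W}_{n}$ of \cite{Y}. We use the following facts from that paper.
\begin{enumerate}
\item[(Y1)] For $n\ge2$ we have $\delta\wt z_{n-1}=\pm z_{n}$ \cite[proof of Prop.~2.18]{Y}.
\item[(Y2)] Let $\lambda$ be an inhomogeneous $2$-cocycle that is {\em collapsing}, which means that $\lambda(x,y)=0$ whenever the lengths of $x$ and $y$ add. Then $\lambda$ is determined by the values $\lambda(s,s)$, $s\in S$. The cocycle $z_{2}$ is collapsing \cite[Lemmas 2.8 and 2.11]{Y}.
\item[(Y3)] The class $[\e_{n}]$ is nonzero on each subgroup $\langle s\rangle$. For odd $n$ we have $\beta[\e_{n}]=[\e_{n+1}]$ \cite[\S3]{Y}.
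\end{enumerate}
Applying the map $[\alpha]\mapsto[\alpha]+(-1)^{n}[-\alpha]$ to (Y1) shows that $2[z_{n}]=0$ in $\rH^{n}(W,L_{n})$. Overall signs will therefore not matter.

\subsection{}\label{ss:conn} Let $n\ge3$. The subspaces $H^{n}$ have codimension $n$ in the convex set $U\times V^{n-1}$, and they meet each other in codimension $2n$. By general position, $M_{n}$ is $(n-2)$-connected, and $\pi_{n-1}M_{n}$ is freely generated by the spheres linking the $H^{n}$. A root $\alpha=\pm\alpha_{H}$ orients such a sphere through $(\alpha,\cdots,\alpha):V^{n}\to\RR^{n}$. Sending it to $[\alpha]+(-1)^{n}[-\alpha]$ gives a $W$-equivariant isomorphism $\pi_{n-1}M_{n}\cong L_{n}$.

\begin{prop}\label{p:conf} For $n\ge3$, the first Postnikov invariant of $N_{n}$ is $[z_{n}]\in\rH^{n}(W,L_{n})$.
\end{prop}
\begin{proof} The invariant is the primary obstruction to an equivariant map $EW\to M_{n}$. Use the model of $EW$ whose $r$-simplices are the sequences $(g_{0},\cdots,g_{r})$, with coordinates $0=t_{0}\le t_{1}\le\cdots\le t_{r+1}=1$. Fix $u_{0}\in C_{0}$. To a point of $EW$ attach the step function $u$ that equals $g_{i}u_{0}$ on $(t_{i},t_{i+1})$. Its moments define an equivariant map
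\begin{equation*}
\phi:EW\to U\times V^{n-1},\qquad \phi=\Big(\int_{0}^{1}t^{j}u(t)\,dt\Big)_{0\le j<n}.
\end{equation*}
Suppose $\alpha_{H}\circ u$ changes sign fewer than $n$ times. Then some polynomial of degree less than $n$ has the same sign as $\alpha_{H}\circ u$ almost everywhere, so $\phi\notin H^{n}$. Hence $\phi$ maps the $(n-1)$-skeleton into $M_{n}$, and an $n$-simplex can meet $H^{n}$ only if it is $H$-alternating.

On the boundary of an $\alpha$-alternating $n$-simplex, $\alpha\circ\phi$ takes values in $\RR^{n}-\{0\}$. It continues to do so while the numbers $\alpha(g_{i}u_{0})$ are deformed linearly to $(-1)^{i}$. Its degree is therefore an integer $d_{n}$ depending only on $n$, and the obstruction cocycle is $d_{n}z_{n}$. For $W=\ZZ/2\ZZ$ the obstruction is nonzero by the Borsuk--Ulam theorem. Since $2[z_{n}]=0$, the integer $d_{n}$ is odd and $d_{n}[z_{n}]=[z_{n}]$.
\end{proof}

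For symmetric groups, the relation between wall crossings and configuration spaces is familiar from the Smith filtration of the Barratt--Eccles operad \cite{Be}.

\section{The Hecke category and its $K$-theory}\label{s:hecke}

\subsection{Rouquier complexes}\label{ss:Rou} Let $R$ be the ring of $\kk$-valued polynomials on $V$, and $B_{s}=R\ot_{R^{s}}R$. Consider the $R$-bimodules obtained from $R$ and the $B_{s}$ by tensor products, finite sums and summands, with all bimodule maps between them. The stable category $\sH$ consists of bounded complexes of these up to homotopy. It is monoidal under $\ot_{R}$, and its unit generates a copy of $\Perf(R)$. The complexes
\begin{equation*}
F_{s}=[B_{s}\to R],\qquad F_{s}^{-1}=[R\to B_{s}]
\end{equation*}
have $B_{s}$ in degree zero. Their differentials are multiplication and $1\mapsto\alpha_{s}\ot1+1\ot\alpha_{s}$. They are mutually inverse and satisfy the braid relations \cite{R}.

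Let $R_{w}$ be $R$ with the right action twisted by $w\in W$. Let $\sB$ be the thick subcategory that the $R_{w}$ generate in the derived category of $R$-bimodules. There is a monoidal functor $\sH\to\sB$, and it sends $F_{s}$ to $R_{s}$. In both categories the automorphism space of an invertible object is the discrete group $R^{\times}$. Hence the homotopy fiber product $\Pic(\sH)\times_{\Pic(\sB)}W$ is a discrete group that embeds in $\pi_{0}\Pic(\sH)\times W$. The braid relations thus give a commutative square of grouplike monoids
\begin{equation}\label{pic}
\xymatrix{\Br\ar[r]^-{\gamma\mapsto F_{\gamma}}\ar[d] & \Pic(\sH)\ar[d]\\ W\ar[r]^-{w\mapsto R_{w}} & \Pic(\sB).}
\end{equation}
Conjugation by $\Br$ acts through $W$ on the discrete ring $\End(1)=R$, and therefore on $\Perf(R)\subset\sH$. For $w\in W$, let $F_{w}$ be the complex attached to the positive reduced lift of $w$.

The next lemma is the familiar crossing change map from link homology.

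\begin{lemma}\label{l:cross} There is a map $\xi:F_{s}\to F_{s}^{-1}$ whose cone is $R/\alpha_{s}\in\Perf(R)$. On $\rH^{0}$ it sends a generator to $\alpha_{s}$ times a generator.
\end{lemma}
\begin{proof} Take the identity map of $B_{s}$ in degree zero. Cancelling the two copies of $B_{s}$ in the cone leaves the composite $R\to B_{s}\to R$, which is $2\alpha_{s}$. The generator $\alpha_{s}\ot1-1\ot\alpha_{s}$ of $\rH^{0}(F_{s})$ maps to $2\alpha_{s}$ times the generator $1\ot1$ of $\rH^{0}(F_{s}^{-1})$.
\end{proof}

\begin{lemma}\label{l:sod} The subcategories $\Perf(R)\ot F_{w}\simeq\Perf(R)$, listed by increasing length of $w$, form a semiorthogonal decomposition of $\sH$.
\end{lemma}
\begin{proof} Put $E_{w}=(F_{w^{-1}})^{-1}$. By \cite{LW} (see also \cite{ARV}), we have $\Hom(F_{x},E_{y}[i])=0$ for all $i$ when $x\ne y$. By Soergel's classification \cite{S}, the thick subcategory $\sH_{\le l}$ generated by products of at most $l$ bimodules $B_{s}$ is generated by the products along reduced words of length at most $l$. If $w$ has length $l$, then $F_{w}$ and $E_{w}$ both agree with such a product modulo $\sH_{\le l-1}$. So the $F_{w}$ generate $\sH$, and $F_{y}$ lies in the thick subcategory generated by $E_{y}$ and the $E_{z}$ with $z$ shorter than $y$. Hence $\Hom(F_{x},F_{y}[i])=0$ if $x\ne y$ and $y$ is not longer than $x$. Finally, $-\ot F_{w}$ is an equivalence of $\sH$.
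\end{proof}

\subsection{$K$-theories}\label{ss:K} For a stable category $\sM$ and a commutative $\kk$-algebra $C$, put $\sM_{C}=\Perf(C)\ot_{\kk}\sM$. Let $K$ denote connective algebraic $K$-theory. Let $\kk[\Delta^{j}]$ and $C^{j}$ be the rings of polynomial and of continuous $\kk$-valued functions on the $j$-simplex. Put
\begin{equation*}
K^{h}(\sM)=|K(\sM_{\kk[\Delta^{\bullet}]})|,\qquad K^{t}(\sM)=|K^{h}(\sM_{C^{\bullet}})|\simeq|K(\sM_{C^{\bullet}})|.
\end{equation*}
The second functor is the (semi-)topological $K$-theory of \cite{FW}. All three functors are lax symmetric monoidal, commute with filtered colimits, and send semiorthogonal decompositions to direct sums. Both $K^{h}$ and $K^{t}$ are invariant under polynomial homotopies, and $K^{t}(\Perf(\kk))$ is $ko$ or $ku$.

We define $A=K^{t}(\sH)$. By Lemma \ref{l:sod}, $K(\sH)$ is a free $K(\kk)$-module on the $F_{w}$, and $A$ is a free $ko$- or $ku$-module on the $F_{w}$. By Lemma \ref{l:cross} we have $[F_{s}]=[F_{s}^{-1}]$. Hence $K_{0}(\sH)=\pi_{0}A=\ZZ[W]$ as rings, and $K_{1}(\sH)=\kk^{\times}[W]$. The top row of \eqref{pic} gives the map $N_{2}\to B\Br\to B\cG$ of the introduction.

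\section{The first Postnikov invariant}\label{s:post}
We begin with algebraic $K$-theory. The method is to compare $\sH$ with its generic fiber, where $W$ does act.

\begin{prop}\label{p:alg} The first Postnikov invariant of $B\cG(K(\sH))$ is the class of
\begin{equation*}
\sum_{H}a^{3}_{H}\cdot(-1)\ot(1-s_{H})\in Z^{3}(W,\kk^{\times}[W]).
\end{equation*}
\end{prop}
\begin{proof} Let $Q$ be the fraction field of $R$, and $Q_{w}=Q\ot_{R}R_{w}$. Let $\sH_{Q}$ be the category of bounded complexes of finite sums of the $Q$-bimodules $Q_{w}$. Since $Q\ot_{R}B_{s}\cong Q_{1}\oplus Q_{s}$, there is a monoidal functor $\sH\to\sH_{Q}$, and it sends $F_{w}$ to $Q_{w}$. On $K_{0}$ it is an isomorphism. On $K_{1}$ it is the first map in the exact sequence
\begin{equation}\label{J}
0\to\kk^{\times}[W]\to Q^{\times}[W]\to J\to0,\qquad J=(Q^{\times}/\kk^{\times})[W].
\end{equation}
Write $\{f\}$ for the class of $f\in Q^{\times}$ in $J$.

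The objects $Q_{w}$ also define a monoidal functor to $\sH_{Q}$ from complexes of $W$-graded $\kk$-vector spaces. Let $\wh A$ be $\pi_{0}$ of the homotopy fiber product of ring spectra $K(\sH)\times_{K(\sH_{Q})}K(\kk)[W]$. By the Mayer--Vietoris sequence, $\wh A$ is a square-zero extension of $\ZZ[W]$ by $J$.

An object of $\sH$, together with a $W$-homogeneous basis of the cohomology of its generic fiber, gives an element of $\wh A$. This is multiplicative, and it is additive on triangles of such based objects. We normalize the inclusion of $J$ so that multiplying a basis vector of weight $w$ and cohomological degree zero by $f$ adds $\{f\}w$. For instance, $R/\alpha_{s}$ with the empty basis has class $\{\alpha_{s}\}$.

For $\gamma\in\Br$, let $\wh F_{\gamma}\in\wh A$ be the class of $F_{\gamma}$ with a generator of the rank one $R$-module $\rH^{0}(F_{\gamma})$. The generator is unique up to $\kk^{\times}$, so $\gamma\mapsto\wh F_{\gamma}$ is a well-defined homomorphism. For $x,y\in W$ write
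\begin{equation*}
\wh F_{x}\wh F_{y}=(1+\lambda(x,y))\wh F_{xy},\qquad\lambda(x,y)\in J.
\end{equation*}
Then $\lambda$ is an inhomogeneous $2$-cocycle, and it is collapsing. Lemma \ref{l:cross} gives $\wh F_{s}^{-1}+\{\alpha_{s}\}s=\wh F_{s}+\{\alpha_{s}\}$. Multiplying by $\wh F_{s}$, we find $\lambda(s,s)=\{\alpha_{s}\}(1-s)$. By (Y2), $\lambda$ is the image of $z_{2}$ under the equivariant map $[\alpha_{H}]+[-\alpha_{H}]\mapsto\{\alpha_{H}\}(1-s_{H})$.

Now choose paths $c_{x,y}$ from $F_{x}F_{y}$ to $F_{xy}$ in $\cG(K(\sH))$. The Postnikov invariant is represented by the loops formed by the two resulting paths from $F_{x}F_{y}F_{z}$ to $F_{xyz}$. Identify the generic fiber of $F_{w}$ with $Q_{w}$ using a generator of $\rH^{0}(F_{w})$. Then $c_{x,y}$ differs from the canonical isomorphism $Q_{x}\ot Q_{y}\cong Q_{xy}$ by an element of $Q^{\times}[W]$, and this element lifts $\pm\lambda(x,y)$. The canonical isomorphisms are associative. So the Postnikov invariant is, up to sign, the image of $[\lambda]$ under the connecting homomorphism of \eqref{J}.

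To compute this image, lift $\lambda$ to the image of $\wt z_{2}$ under
\begin{equation*}
\ZZ[\Phi]\to Q^{\times}[W],\qquad[\alpha]\mapsto\alpha\ot(1-s_{\ker\alpha}).
\end{equation*}
By (Y1), its coboundary is the image of $\pm z_{3}$. The element $[\alpha_{H}]-[-\alpha_{H}]$ maps to $(-1)\ot(1-s_{H})$, which gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(2)} The map $K_{1}(\RR)\to\pi_{1}ko$ sends $-1$ to $b$. So for $\kk=\RR$ the formula follows from Prop.~\ref{p:alg}.

For $\kk=\CC$, use the ring map $A_{\RR}\to A_{\CC}$ between the real and complex versions of $A$. As a map of spectra it is a sum of copies of $ko\to ku$. Let $P$ be the universal cover of $B\cG(A_{\RR})$. Its groups $\pi_{2}$ and $\pi_{3}$ are torsion. Hence $\rH^{i}(P,\ZZ[W])=0$ for $i=1,2$, and
\begin{equation*}
\rH^{3}(P,\ZZ[W])=\Ext(\pi_{2}P,\ZZ[W])\hookrightarrow\rH^{2}(\Omega P,\ZZ[W]).
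\end{equation*}
The space $\Omega P$ is a weak product of copies of $BO$, and the first Chern class of a complexified real bundle is $\beta w_{1}$. It follows that the fundamental class of the universal cover of $B\cG(A_{\CC})$ pulls back to the Bockstein of the fundamental class of $P$.

The Postnikov invariants are the transgressions of these fundamental classes. In the fibration $P\to B\cG(A_{\RR})\to BW$, transgression from $\rH^{3}(P,\ZZ[W])$ has no indeterminacy, because $\rH^{1}$ and $\rH^{2}$ vanish. So the complex invariant is the Bockstein of the real one. Lift the real cocycle to the image of $\wt z_{3}$ under $[\alpha]\mapsto1-s_{\ker\alpha}\in\ZZ[W]$. By (Y1) the coboundary of this lift is $\pm2\sum_{H}a^{4}_{H}(1-s_{H})$. This proves the formula for $\kk=\CC$.

Taking the coefficient of $1\in W$ is equivariant, and it sends $\kappa$ to $\e_{m+2}$. So $[\kappa]\ne0$ by (Y3). Since $M_{m+3}$ is $(m+1)$-connected, $[\kappa]$ remains nonzero on $N_{m+3}$. But it vanishes on $B\cG$, so no map $N_{m+3}\to B\cG$ induces the identity on $\pi_{1}=W$. As $\pi_{1}N_{2}\to W$ is onto, an extension of $N_{2}\to B\cG$ would be such a map. \qed

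\section{The local system on configuration space}\label{s:ext}
We write a point of $M_{m+2}$ as $(z,v)$ with $z\in U\times V$ and $v\in V^{m}=V\ot\kk$. The coordinate $z$ will carry the braid group action, and $v$ will be a point of $\operatorname{Spec}R$. On objects supported at $v$, the braids around the walls not containing $v$ act trivially. On the other hand, the $K$-theory of these objects does not depend on $v$.

\subsection{Supports} Let $C$ be a commutative $\kk$-algebra. Put $R_{C}=C\ot_{\kk}R$ and $V(C)=V\ot_{\RR}C$. For $v\in V(C)$, let $\fm_{v}\subset R_{C}$ be the ideal generated by the elements $x-x(v)$, $x\in V^{*}$. The quotient $\cO_{v}=R_{C}/\fm_{v}$ is a perfect $R_{C}$-module. Let $\Perf_{v}(R_{C})$ be the thick subcategory it generates.

Let $\sT_{v}\subset\sH_{C}$ be the thick subcategory generated by the objects $\cO_{v}\ot X$, $X\in\sH_{C}$. It is a right $\sH_{C}$-module, and its formation commutes with change of $C$. If $\gamma\in\Br$ lies over $w\in W$, then $F_{\gamma}\ot\cO_{v}\simeq\cO_{wv}\ot F_{\gamma}$. Hence $F_{\gamma}\ot-$ maps $\sT_{v}$ onto $\sT_{wv}$.

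\begin{lemma}\label{l:free} The right $K^{h}(\sH_{C})$-module $K^{h}(\sT_{v})$ is free on the generator $\cO_{v}$.
\end{lemma}
\begin{proof} By Lemma \ref{l:sod}, $\sT_{v}$ has a semiorthogonal decomposition with components $\Perf_{v}(R_{C})\ot F_{w}$. Also $K^{h}(R_{C})=K^{h}(C)$. So it suffices to show that the functor $i:\Perf(C)\to\Perf_{v}(R_{C})$, $C\mapsto\cO_{v}$, induces an equivalence on $K^{h}$.

Restriction of scalars $r$ is a left inverse of $i$. Send an $R_{C}$-module $Y$ to $Y[t]$, with $x-x(v)$ acting by $t$ times its original action. This takes $\cO_{v}$ to $\cO_{v}[t]$, so it defines a functor $\Perf_{v}(R_{C})\to\Perf_{v}(R_{C[t]})$. At $t=1$ it is the identity and at $t=0$ it is $i\circ r$.
\end{proof}

\subsection{} Let $\cY(C)$ be the space of right $\sH_{C}$-module categories that are equivalent to some $\sT_{v}$. By Lemma \ref{l:free}, the functor $K^{h}$ gives a map
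\begin{equation}\label{YK}
\cY(C)\to B\GL_{1}(K^{h}(\sH_{C})).
\end{equation}
It is natural in $C$, because base change preserves the generators $\cO_{v}$. The action of $\Br$ on the right module $\sH_{C}$ gives a natural map from the action groupoid,
\begin{equation}\label{BrY}
V(C)_{h\Br}\to\cY(C),\qquad v\mapsto\sT_{v}.
\end{equation}
Let $\cE(C)$ be the quotient of the groupoid $V(C)_{h\Br}$ by the relations $\sigma_{s}^{2}=1$, imposed at each object $v$ for which $\alpha_{s}(v)\in C^{\times}$.

\begin{prop}\label{p:factor} The map \eqref{BrY} factors through $\cE(C)$, naturally in $C$.
\end{prop}
\begin{proof} We first replace $\cY(C)$ by a $1$-type. Define $\sT'_{v}\subset\sB_{C}$ and $\cY'(C)$ in the same way as above, with $\sB$ in place of $\sH$. Extension of scalars along $\sH\to\sB$ sends $\sT_{v}$ to $\sT'_{v}$. By \eqref{pic}, the map \eqref{BrY} lifts naturally to the homotopy fiber product
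\begin{equation*}
\cZ(C)=\cY(C)\times_{\cY'(C)}V(C)_{hW}.
\end{equation*}

Let $\Gamma_{v}\to1$ be the local cohomology complex of $\fm_{v}$. It is an idempotent object, and $\Ind(\sT_{v})=\Gamma_{v}\ot\Ind(\sH_{C})$. Hence the module endofunctors of $\sT_{v}$ embed fully faithfully in $\Ind(\sH_{C})$, and the identity goes to $\Gamma_{v}$. The endomorphism ring spectrum of the identity functor is therefore $\Hom(\Gamma_{v},1)$, which is the derived $\fm_{v}$-completion of $\End(1)$. The same holds for $\sB$.

In $\sH_{C}$ we have $\End(1)=R_{C}$. In $\sB_{C}$ it is the Hochschild cohomology $R_{C}\ot\bigwedge^{*}V$, which lies in cohomological degrees $\ge0$ and equals $R_{C}$ in degree zero. So the two completions have the same connective cover. Thus $\cY(C)\to\cY'(C)$ is an isomorphism on $\pi_{i}$ for all $i\ge2$. It follows that $\cZ(C)$ is a $1$-type, and that its fundamental group at $v$ embeds in $\pi_{1}(\cY(C),\sT_{v})\times W$.

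Suppose $\alpha_{s}(v)\in C^{\times}$. Then $(R/\alpha_{s})\ot\cO_{v}=0$. By Lemma \ref{l:cross}, $\xi$ induces an isomorphism of module functors $F_{s}\ot-\simeq F_{s}^{-1}\ot-$ on $\sT_{v}$. So $\sigma_{s}^{2}$ is trivial in $\pi_{1}\cZ(C)$. A functor between ordinary groupoids factors through a quotient by relations in at most one way, up to a contractible choice. The factorizations through $\cE(C)$ are therefore natural in $C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(1)} {\em Construction of $\rho$.} An element $v\in V(C^{j})$ is a continuous map $\Delta^{j}\to V\ot\kk$. Let $\Omega_{v}$ be the complement in $U\times V$ of the subspaces $H^{2}$ for which $\alpha_{H}\circ v$ has a zero. It is open and contains $M_{2}$. Call a singular simplex $(z,v):\Delta^{j}\to M_{m+2}$ {\em small} if $z$ takes values in $\Omega_{v}$. Equivalently, it lies in one of the sets
\begin{equation*}
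\{(z,v)\mid\alpha_{H}(v)\ne0\text{ for }H\in\Sigma,\ \alpha_{H}(z)\ne0\text{ for }H\notin\Sigma\},\qquad\Sigma\subset\cH\text{ finite}.
\end{equation*}
These sets form an open cover of $M_{m+2}$. So the simplicial set $X_{\bullet}$ of small simplices is weakly equivalent to $M_{m+2}$, and $|(X_{\bullet})_{hW}|\simeq N_{m+2}$.

Let $\cE_{j}$ be the groupoid with object set $X_{j}$ in which a morphism $(z,v)\to(z',v')$ is an element $w\in W$ with $wv=v'$, together with a homotopy class of homotopies from $wz$ to $z'$ in $\Omega_{v'}$. Restricting $v$ to a face enlarges $\Omega_{v}$, so $\cE_{\bullet}$ is a simplicial groupoid. Constant homotopies give a map $(X_{\bullet})_{hW}\to\cE_{\bullet}$.

Fix $z_{0}\in C_{0}\times\{0\}$. Since $\Omega_{v}$ is connected, $\cE_{j}$ is equivalent to its full subgroupoid where $z$ is the constant map $z_{0}$. By general position, $\pi_{1}M_{2}\to\pi_{1}\Omega_{v}$ is onto. Its kernel is normally generated by small loops around the $H^{2}$ for which $\alpha_{H}\circ v$ is invertible. An element of $W$ moves such a loop to one that is conjugate to $\sigma_{s}^{\pm2}$, and moves $v$ to a point where $\alpha_{s}$ is invertible. So this full subgroupoid is $\cE(C^{j})$.

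Combining this with Prop.~\ref{p:factor} and \eqref{YK}, we obtain
\begin{equation*}
\rho:N_{m+2}\to|\cE_{\bullet}|\simeq|\cE(C^{\bullet})|\to|B\GL_{1}(K^{h}(\sH_{C^{\bullet}}))|\to B\GL_{1}(A).
\end{equation*}
On $N_{2}$, where $v=0$, this is given by the action of $\Br$ on $K^{t}(\sT_{0})$. The module $\cO_{0}$ is $W$-equivariant, so $\cO_{0}\ot-:\sH\to\sT_{0}$ is $\Br$-equivariant. It induces an equivalence on $K^{t}$ by Lemma \ref{l:free}. Hence $\rho$ extends the given map on $N_{2}$. Since $\pi_{1}N_{2}\to\pi_{1}N_{m+2}$ is onto, $\rho$ lifts to $B\cG$.

{\em The linking spheres.} By equivariance we may assume that $H$ is the wall of some $s\in S$. The linking sphere is the boundary of $D^{2}\times D^{m}$. Here $z$ runs over a small disc $D^{2}$ transverse to $H^{2}$ at a generic point of the face of $C_{0}$ in $H$. The coordinate $v$ runs over a disc $D^{m}$ on which $a=\alpha_{s}(v)\in\kk$ is a linear coordinate. Let $C$ be the ring of continuous $\kk$-valued functions on $D^{m}$.

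Over $\partial D^{2}\times D^{m}$, the map $\rho$ is the family of modules $K^{h}(\sT_{v})$ with monodromy $F_{s}^{2}$. Its extension over $D^{2}\times\partial D^{m}$ trivializes this monodromy on $\partial D^{m}$. By the proof of Prop.~\ref{p:factor}, the trivialization is the unique one that becomes the canonical trivialization over $\sB$. By Lemma \ref{l:cross}, it is $\alpha_{s}^{-1}(F_{s}\ot\xi)$, with $\xi$ suitably scaled.

Evaluate on the generator $\cO_{v}$. The image of the sphere in $\pi_{m}A$ is then, up to sign, the class relative to $\partial D^{m}$ of
\begin{equation*}
[\operatorname{cone}(\alpha_{s})\ot\cO_{v}]-[\operatorname{cone}(F_{s}\ot\xi)\ot\cO_{v}]=[Y]-[F_{s}\ot Y],\qquad Y=R_{C}/(\alpha_{s},\fm_{v}).
\end{equation*}
The ideal $(\alpha_{s},\fm_{v})$ is stable under $s$, so $F_{s}\ot Y\simeq Y\ot F_{s}$. Moreover $Y=(C/a)\ot_{C}\cO_{v}$. The complex $[C\xrightarrow{a}C]$ on $(D^{m},\partial D^{m})$ represents the Bott generator $\pm b$. So the class is $\pm b(1-s)$. \qed

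\section{A Steenrod square from the Hecke category}\label{s:Sq}
In this section $\kk=\RR$. Let $I\subset\FF_{2}[W]$ be the augmentation ideal. It is a direct summand for the conjugation action, and $\kappa$ takes values in it.

\subsection{The operation}\label{ss:Sq} The category $\sH$ acts on $\Perf(R)$ by tensor product, and $K^{t}(\Perf(R))=ko$. This gives an augmentation $A\to ko$, which sends each $w\in W$ to $1$ on $\pi_{0}$. Put $X=ko\ot_{A}ko$. Since $A\ot_{ko}\ZZ=\ZZ[W]$, we have $\pi_{*}(X\ot_{ko}\FF_{2})=\rH_{*}(W,\FF_{2})$.

Let $\theta:\ZZ\to\FF_{2}[2]$ be the first Postnikov invariant of $ko$. It is $ko$-linear, and it equals $\Sq^{2}$ composed with reduction modulo $2$. Reduce $\theta$ modulo $2$ and compose with the multiplication $\FF_{2}\ot_{\ZZ}\FF_{2}\to\FF_{2}$. This gives a $ko$-linear map $\FF_{2}\to\FF_{2}[2]$ that represents $\Sq^{2}$. We define $\Sq^{2}_{\sH}$ as the transpose of the induced map on $\pi_{*}(X\ot_{ko}\FF_{2})$.

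For $A'=ko[W]$ the bar construction is $X'=ko\ot BW_{+}$. The same definition then gives the usual $\Sq^{2}$, because $\Sq^{2}$ is fixed by the antipode of the Steenrod algebra.

Let $f$ be a homogeneous $n$-cocycle with values in $\FF_{2}$. For any function $c=\sum_{h}c_{h}h:W^{r+1}\to I$, not necessarily equivariant, define
\begin{equation*}
(f\circ c)(g_{0},\cdots,g_{n+r-1})=\sum_{i=0}^{n-1}\sum_{h\in W}c_{h}(g_{i},\cdots,g_{i+r})\,f(g_{0},\cdots,g_{i},hg_{i+r},\cdots,hg_{n+r-1}).
\end{equation*}
For equivariant $c$, this is Gerstenhaber's composition product in homogeneous coordinates.

\begin{lemma}\label{l:D} We have $D[f]=[f\circ\kappa]$.
\end{lemma}
\begin{proof} Let $\DD=\ZZ\oplus\FF_{2}[2]$ be the trivial square-zero extension. By \cite[\S7.4.1]{Lu}, $\tau_{\le1}ko$ is the fiber product of two $E_{\infty}$-sections $i_{0},i_{1}:\ZZ\to\DD$ of the projection. Here $i_{0}$ is the trivial section, and the second component of $i_{1}$ is $\theta$. For a $ko$-module $Y$ put $Y_{\ZZ}=Y\ot_{ko}\ZZ$. We get natural monoidal equivalences
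\begin{equation*}
\phi_{Y}:Y_{\ZZ}\ot_{\ZZ,i_{1}}\DD\to Y_{\ZZ}\ot_{\ZZ,i_{0}}\DD
\end{equation*}
that lift the identity of $Y_{\ZZ}$. The map $Y\ot\theta$ is the component $Y_{\ZZ}\to Y_{\ZZ}\ot_{\ZZ}\FF_{2}[2]$ of $\phi_{Y}$.

Since $A_{\ZZ}=A'_{\ZZ}=\ZZ[W]$, we may form $\psi=\phi_{A}\phi_{A'}^{-1}$. It is an automorphism of the augmented $\DD$-algebra $\DD[W]$ that lifts the identity. Such an automorphism is an $A_{\infty}$-morphism with a single higher component. In inhomogeneous notation this component is $(x,y,z)\mapsto c(x,y,z)xyz$, for a $3$-cocycle $c$ with values in $I$.

The class of $c$ is the difference between two sections of $B\cG(\DD[W])\to BW$, namely the canonical one and its image under $\psi$. The ring spectrum $\tau_{\le1}A$ is the fiber product of the two corresponding maps $\ZZ[W]\to\DD[W]$. So $B\cG(\tau_{\le1}A)$ is the fiber product of the two sections, and its Postnikov invariant is $[c]$. By Theorem \ref{th:main}(2) we may take $c=\kappa$.

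Bar constructions commute with base change. Hence $\phi_{X}\phi_{X'}^{-1}$ is the automorphism of the bar complex induced by $\psi$. It equals $1+d$, where $d$ is the sum over all ways of replacing three consecutive entries $x,y,z$ by $\kappa(x,y,z)xyz$. Therefore $X\ot\theta-X'\ot\theta=d$. Reducing modulo $2$ and transposing, we get $D[f]=[f\circ d]$. In homogeneous coordinates $f\circ d$ is $f\circ\kappa$.
\end{proof}

\begin{lemma}\label{l:chain} For every function $c:W^{r+1}\to I$ we have $\delta(f\circ c)=f\circ\delta c$.
\end{lemma}
\begin{proof} Evaluate $\delta(f\circ c)$ on $(g_{0},\cdots,g_{n+r})$. The terms in which the omitted vertex lies between two arguments of $c$ give the inner faces of $\delta c$ in $f\circ\delta c$.

In the other terms, $c$ is evaluated on $(g_{i},\cdots,g_{i+r})$ with $0\le i\le n$. Apply $\delta f=0$ to $(g_{0},\cdots,g_{i},hg_{i+r},\cdots,hg_{n+r})$. It shows that the total coefficient of $c_{h}(g_{i},\cdots,g_{i+r})$ is
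\begin{equation*}
f(g_{0},\cdots,g_{i-1},hg_{i+r},\cdots,hg_{n+r})+f(g_{0},\cdots,g_{i},hg_{i+r+1},\cdots,hg_{n+r}).
\end{equation*}
The first summand for $i=0$ and the second for $i=n$ do not depend on $h$. They contribute nothing, since $\sum_{h}c_{h}=0$. The remaining summands give the two outer faces of $\delta c$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Sq}} Take $f=\e_{n}$ modulo $2$. The functions $W^{r+1}\to\Lambda$, $r\ge0$, form the standard coinduced resolution of a $W$-module $\Lambda$. By Lemma \ref{l:chain}, $c\mapsto f\circ c$ is a $W$-equivariant map of degree $n-1$ from the resolution of $I$ to that of $\FF_{2}$. On cohomology it is therefore the Yoneda product with the class in $\Ext^{n-1}_{\FF_{2}[W]}(I,\FF_{2})$ obtained by restricting to constant functions $c:W\to I$.

The cocycle $\kappa$ is the image of $\sum_{H}a^{3}_{H}[H]$ under the map $\FF_{2}[\cH]\to I$, $[H]\mapsto1+s_{H}$. So we only need the pullback $\tau\in\Ext^{n-1}_{\FF_{2}[W]}(\FF_{2}[\cH],\FF_{2})$ of this class. Since $f$ vanishes when two consecutive arguments agree, $\tau$ is represented by
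\begin{equation*}
\tau_{H}(g_{0},\cdots,g_{n-1})=\sum_{i=0}^{n-1}\e_{n}(g_{0},\cdots,g_{i},s_{H}g_{i},\cdots,s_{H}g_{n-1}).
\end{equation*}
By Shapiro's lemma, $\tau$ is determined by the restrictions of $\tau_{H}$ to the centralizer of $s$, as $H$ runs over the walls of the simple reflections $s$.

If $g_{i}$ centralizes $s$, then $sg_{i}C_{0}=g_{i}sC_{0}$, and $H$ is the only wall separating this chamber from $g_{i}C_{0}$. So for $g_{0},\cdots,g_{n-1}$ in the centralizer, each of the $n$ summands equals $a_{H}^{n-1}(g_{0},\cdots,g_{n-1})$. Hence $\tau$ is the class of the cocycle $[H]\mapsto n\,a^{n-1}_{H}$. By Lemma \ref{l:D},
\begin{equation*}
D[\e_{n}]=\Big[n\sum_{H}a^{n-1}_{H}\cup a^{3}_{H}\Big]=n\Big[\sum_{H}a_{H}^{n+2}\Big]=n[\e_{n+2}].
\end{equation*}
The remaining formulas follow by induction and (Y3). \qed

\section{Comparison with the group ring at a prime}\label{s:p}
In this section $W$ is finite and $\kk=\CC$. A subscript $p$ means that we invert $b$ and complete at $p$.

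\subsection{Proof of Theorem \ref{th:p}} Suppose $p\nmid\#W$. Then $\rH^{i}(W,\pi_{j}A_{p})=0$ for $i>0$. So there is no obstruction to lifting $W\to\pi_{0}\GL_{1}(A_{p})$ to a map $BW\to B\GL_{1}(A_{p})$. The resulting algebra map $KU_{p}[W]\to A_{p}$ is an isomorphism on homotopy groups.

For the converse we use singular Soergel bimodules \cite{W}. The ring $R$ is free over $R^{W}$, and $R\ot_{R^{W}}R$ is a Soergel bimodule, with class $\sum_{w}w$ in $K_{0}(\sH)$. Consider the $R\times R^{W}$-bimodules generated under sums and summands by
\begin{equation*}
\text{Soergel bimodules},\qquad{}_{R}R_{R^{W}},\qquad{}_{R^{W}}R_{R},\qquad R^{W}.
\end{equation*}
They are closed under tensor product. Applying $K^{t}$ to complexes of them, we get a matrix ring spectrum
\begin{equation*}
\begin{pmatrix}A&L\\ L'&ku\end{pmatrix}.
\end{equation*}
Here $L$ and $L'$ are copies of $K^{t}(\Perf(R))=ku$, and the corner is $K^{t}(\Perf(R^{W}))=ku$.

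The product $L\ot L'\to A$ gives a map $L'_{p}\to\Hom_{A_{p}}(L_{p},A_{p})$. This map is an equivalence. Indeed, $\Ext^{*}_{\ZZ_{p}[W]}(\ZZ_{p},\ZZ_{p}[W])$ is concentrated in degree zero, where it is generated by $1\mapsto\sum_{w}w$. By associativity in the matrix ring, the canonical map
\begin{equation}\label{norm}
\Hom_{A_{p}}(L_{p},A_{p})\ot_{A_{p}}L_{p}\to\End_{A_{p}}(L_{p})
\end{equation}
therefore factors through the product $L'_{p}\ot_{A_{p}}L_{p}\to KU_{p}$.

Now suppose $A_{p}\simeq KU_{p}[W]$. The module $L_{p}$ has rank one over $KU_{p}$, so $W$ acts trivially on $\End_{KU_{p}}(L_{p})=KU_{p}$. Then \eqref{norm} is the norm map $(KU_{p})_{hW}\to(KU_{p})^{hW}$. This map is an equivalence modulo $p$ \cite{GS}. As it factors through $KU_{p}$, the group $KU^{0}(BW;\FF_{p})$ has dimension at most one. By \cite{At}, this dimension is the number of conjugacy classes of elements of $p$-power order in $W$. Hence $p\nmid\#W$. \qed

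\end{document}
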